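\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Eigenvalues by shooting]{Eigenvalues for radially symmetric fully
nonlinear operators by shooting from the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Esteban, Felmer and Quaas which
describes, by their number of zeros, all the radial eigenfunctions of a
1-homogeneous fully nonlinear elliptic operator in a ball. One contraction
solves the singular initial value problem in the whole ball. The eigenvalues
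are then the points where one increasing function of a real variable, a
Pr\"ufer angle, takes prescribed values. No theory of the Dirichlet problem or
of the first eigenvalue is needed.
\end{abstract}
\maketitle

\section{Introduction}

Much of what can be said about a nonlinear elliptic equation depends on the
spectrum of its homogeneous part. Here we are concerned with the pairs
$(\mu,u)$, $u\not\equiv0$, which satisfy
\begin{align}
F(D^2u,Du,u,x)+\mu u&=0\quad\text{in }\Omega,\label{E1}\\
u&=0\quad\text{on }\partial\Omega,\label{E2}
\end{align}
for a uniformly elliptic, positively homogeneous operator $F$ and a bounded
domain $\Omega\subset\R^N$, $N\ge1$.

In a general domain, the eigenfunctions of constant sign are well understood.
Their study goes back to Lions \cite{L} for Bellman operators. It was carried
out by Quaas and Sirakov \cite{QS} for convex operators and by Armstrong
\cite{A}, among others, without convexity.

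Eigenfunctions that change sign, from which nodal solutions bifurcate, are
understood mainly in dimension one, starting with Berestycki \cite{B}, and
under radial symmetry. Busca, Esteban and Quaas \cite{BEQ} found the radial
spectrum of the Pucci operators by rescaling the solutions of an initial value
problem, and Demengel \cite{D} did the same for singular and degenerate
versions of them. This requires invariance under dilations. General radially
symmetric operators were treated by Esteban, Felmer and Quaas \cite{EFQ}. They
solve the Dirichlet problem by means of the Alexandrov--Bakelman--Pucci
inequality and an approximation by annuli, obtain first eigenfunctions from a
Krein--Rutman argument, and glue these together by degree theory. Ikoma and
Ishii \cite{II1,II2}, see also \cite{I}, extended the result to nonconvex
operators with $L^q$ coefficients and to other boundary conditions. In
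\cite{II1} the topological tools give way to inverse iteration and
monotonicity with respect to the domain, but the higher eigenfunctions are
still assembled from first eigenfunctions of subdomains.

Our aim is to prove the theorem of \cite{EFQ} directly and for all the
eigenvalues at once, with no tool beyond calculus and the contraction
principle.

Let us state the hypotheses, with the labels they carry in \cite{EFQ}. We write
$B_R=\{|x|<R\}$, $S_N$ for the symmetric $N\times N$ matrices, and
\[
\M^+(M)=\Lambda\operatorname{tr}M^+-\lambda\operatorname{tr}M^-,\qquad
\M^-(M)=-\M^+(-M)
\]
for the Pucci operators with constants $0<\lambda\le\Lambda$. The function
$F:S_N\times\R^N\times\R\times B_R\to\R$ is continuous and satisfies, for all
values of its arguments:
\begin{itemize}
\item[(F1)] $F(sM,sp,sz,x)=sF(M,p,z,x)$ whenever $s\ge0$.
\item[(F2)] With fixed constants $\gamma,\delta>0$,
\begin{multline*}
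\M^-(M-\bar M)-\gamma|p-\bar p|-\delta|z-\bar z|
\le F(M,p,z,x)-F(\bar M,\bar p,\bar z,x)\\
\le\M^+(M-\bar M)+\gamma|p-\bar p|+\delta|z-\bar z|.
\end{multline*}
\item[(F4)] For $m,p,z\in\R$ and $0<r<R$, the quantity
\[
F\Big(\frac pr\,I+\Big(m-\frac pr\Big)\frac{x\otimes x}{r^2},\
\frac pr\,x,\ z,\ x\Big)
\]
is constant on the sphere $|x|=r$.
\end{itemize}
As in \cite{II1}, the convexity assumption (F3) of \cite{EFQ} is not needed.
Solutions are classical, that is, in $C^2(B_R)\cap C(\overline B_R)$; see also
Remark \ref{rem}.

\begin{teo}\label{main}
Assume (F1), (F2) and (F4). For every integer $n\ge0$, problem
\eqref{E1}--\eqref{E2} in $B_R$ has radial eigenpairs $(\mu_n^+,u_n^+)$ and
$(\mu_n^-,u_n^-)$ such that $u_n^\pm(0)=\pm1$ and $u_n^\pm$ has exactly $n$
zeros in $(0,R)$, all of them simple. Both sequences $\{\mu_n^\pm\}$ increase
strictly to $+\infty$. Every radial eigenpair is of the form
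$(\mu_n^+,su_n^+)$ or $(\mu_n^-,su_n^-)$, with $n\ge0$ and $s>0$.
\end{teo}

The sign of $\mu$ in \eqref{E1} is the one used in \cite{EFQ} from Section 2
on, and the one for which the eigenvalues increase.

The proof has two steps. First we solve \eqref{E1} with $u(0)$ prescribed. The
obstacle is that the equation depends nonlinearly on $u'/r$, which near the
origin is as large as $u''$. We take as unknown
\[
g=u''+K\,\frac{u'}r,\qquad K=(N-1)\frac\Lambda\lambda .
\]
With this $K$ the equation becomes a fixed point problem for a contraction,
however large $\Lambda/\lambda$ may be. Existence, uniqueness, continuity in
$\mu$ and $C^2$ regularity at the origin all follow together.

Second, we put $\mu=k^2-2\delta$ and follow the polar angle of the vector
$(ku,-u')$. With this scaling the angular speed, at a given radius and a given
angle, is strictly increasing in $k$. Hence the angles for two values of $k$
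never meet after leaving the origin, and the theorem reduces to the
intermediate value theorem.

Both steps adapt classical ideas. Solving a nonlinear equation by contraction
around a linear operator is Campanato's method of near operators \cite{C}, the
weighted norm we use is Bielecki's \cite{Bi}, and $K+1$ is the dimension-like
number familiar from radial Pucci equations \cite{CL}. Local contractions for
those equations appear in \cite{D}, one for each choice of the signs of $u'$
and $u''$. The angle is a standard scaled form of the one of Pr\"ufer
\cite{P}. Such angles were applied to equations with jumping nonlinearities by
Browne \cite{Br} and Rynne \cite{Ry}; for the Sturm--Liouville theory of the
radial $p$-Laplacian see \cite{W,RW}. What we add are the estimates
\eqref{contr} and \eqref{gap}, which make this scheme work for every operator
in Theorem \ref{main}. We do not treat the $L^q$ coefficients of
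\cite{II1,II2}.

In Section \ref{prelim} we write the equation in radial form. Section
\ref{ivp} deals with the initial value problem and Section \ref{eig} contains
the proof of Theorem \ref{main}. In Section \ref{one} the same argument gives
the result of \cite{EFQ} for intervals and annuli.

\section{The radial case: preliminaries}\label{prelim}

In this section we fix the notation and put (F2) in the form in which it will
be used. Hypotheses (F1), (F2) and (F4) are in force until the end of Section
\ref{eig}.

A radial function $u=u(r)$ belongs to $C^2(B_R)$ exactly when $u\in C^2[0,R)$
and $u'(0)=0$. In that case $u'/r$ is continuous on $[0,R)$ if we give it the
value $u''(0)$ at $r=0$, as we always do, and $D^2u(0)=u''(0)I$. We set
\[
\F(m,\ell,p,z,r)=F\big(\operatorname{diag}(m,\ell,\dots,\ell),pe_1,z,re_1\big)
\]
and $\F[u]=\F(u'',u'/r,u',u,r)$. By (F4), the radial solutions of \eqref{E1}
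are the functions $u\in C^2[0,R)$ such that
\begin{equation}\label{ode}
\F[u]+\mu u=0\quad\text{in }[0,R),\qquad u'(0)=0.
\end{equation}

\begin{lemma}\label{incr}
Given $X=(m,\ell,p,z)$, $\bar X=(\bar m,\bar\ell,\bar p,\bar z)$ and
$r\in[0,R)$, there are numbers
\[
\lambda\le a\le\Lambda,\qquad 0\le b\le(N-1)\Lambda,\qquad
|c|\le\gamma,\qquad |d|\le\delta
\]
such that
\[
\F(X,r)-\F(\bar X,r)=a(m-\bar m)+b(\ell-\bar\ell)+c(p-\bar p)+d(z-\bar z).
\]
\end{lemma}

\begin{proof}
Pass from $\bar X$ to $X$ one coordinate at a time. By (F2), the four
difference quotients lie in the stated ranges.
\end{proof}

The letters $a,b,c,d$ will always denote numbers in these ranges. They may
change from point to point, and no regularity is required of them. Since
$\F(0,r)=0$ by (F1), the choice $\bar X=0$ shows that a solution of
\eqref{ode} satisfies at each point a relation
\begin{equation}\label{lin}
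au''+b\,\frac{u'}r+cu'+(d+\mu)u=0.
\end{equation}

\section{A theory for the initial value problem}\label{ivp}

We now solve \eqref{ode} with a prescribed value at the origin.

\begin{teo}\label{cauchy}
For all $\mu,\xi\in\R$, problem \eqref{ode} has exactly one solution with
$u(0)=\xi$. Its second derivative is bounded, so that $u\in C^1[0,R]$, and the
map $\mu\mapsto u\in C^1[0,R]$ is continuous.
\end{teo}

\begin{proof}
Let $K=(N-1)\Lambda/\lambda$, so that $0\le b\le Ka$ in Lemma \ref{incr}. Let
$Y$ be the Banach space of bounded continuous functions on $[0,R)$, with the
norm $\|g\|=\sup e^{-\sigma r}|g(r)|$, where $\sigma>0$ will be chosen below.
To $g\in Y$ we associate the function $u$ given by
\begin{equation}\label{inv}
u(0)=\xi,\qquad
u'(r)=\int_0^r\Big(\frac sr\Big)^Kg(s)\,ds=r\int_0^1t^Kg(tr)\,dt .
\end{equation}
Both $u'/r$ and $u''=g-Ku'/r$ belong to $Y$. Thus $u\in C^2[0,R)$, and $u$ is
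the only such function with $u(0)=\xi$, $u'(0)=0$ and $u''+Ku'/r=g$. Define
$T:Y\to Y$ by
\[
Tg=g-\frac1\Lambda\big(\F[u]+\mu u\big).
\]
Its fixed points correspond to the solutions of \eqref{ode} with $u(0)=\xi$
and $u''$ bounded.

Let $g,\bar g\in Y$ have associated functions $u,\bar u$, and put
$h=g-\bar g$, $w=u-\bar u$. From \eqref{inv} we get
\[
\Big|\frac{w'}r\Big|\le\frac{e^{\sigma r}\|h\|}{K+1},\qquad
|w'|\le\frac{e^{\sigma r}\|h\|}{\sigma},\qquad
|w|\le\frac{e^{\sigma r}\|h\|}{\sigma^2}.
\]
Since $w''=h-Kw'/r$, Lemma \ref{incr} gives at each point
\[
\Lambda(Tg-T\bar g)=(\Lambda-a)h+(Ka-b)\frac{w'}r-cw'-(d+\mu)w .
\]
The first two coefficients are nonnegative, and
\[
(\Lambda-a)+\frac{Ka-b}{K+1}=\Lambda-\frac{a+b}{K+1}
\le\Lambda-\frac{\lambda}{K+1}.
\]
Therefore
\begin{equation}\label{contr}
\Lambda\|Tg-T\bar g\|\le\Big(\Lambda-\frac\lambda{K+1}+\frac\gamma\sigma
+\frac{\delta+|\mu|}{\sigma^2}\Big)\|g-\bar g\|.
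\end{equation}
For large $\sigma$, the map $T$ is then a contraction, uniformly for $\mu$ in
a given bounded interval. It has a unique fixed point, which is continuous in
$\mu$ because $Tg$ is so for each $g$. By \eqref{inv}, the solution
$u\in C^1[0,R]$ is continuous in $\mu$ as well. Finally, any solution of
\eqref{ode} has $u''$ bounded on $[0,R')$ for each $R'<R$, so the same
argument on these intervals gives uniqueness among all solutions.
\end{proof}

From now on $u_\mu$ denotes the solution with $u_\mu(0)=1$.

\begin{corollary}\label{cor}
{\rm i)} The functions $u_\mu$ and $u_\mu'$ have no common zero in $[0,R]$.

{\rm ii)} If $u_\mu$ has a zero in $(0,R]$, then $\mu\ge-\delta$.
\end{corollary}

\begin{proof}
Write $u=u_\mu$. The function $E=u^2+(u')^2$ is positive on some interval
$[0,\ve]$. On $[\ve,R)$ we have $|u''|\le C(|u|+|u'|)$ by \eqref{lin}, so
$e^{C'r}E$ is nondecreasing there for some $C'$. This proves i).

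If $u(r_0)=0$, then $u$ attains its maximum over $[0,r_0]$ at a point of
$[0,r_0)$. There $u>0$, $u'=0$, $u''\le0$ and $u'/r\le0$, so \eqref{lin} gives
$d+\mu\ge0$. This proves ii).
\end{proof}

\begin{remark}\label{rem}
In \cite{EFQ} the radial equation is imposed only for $r>0$, on functions
$u\in C^2(0,R)\cap C^1[0,R]$ with $u'(0)=0$. This gives no further solutions.
Indeed, as $b\ge0$, \eqref{lin} yields $|u'|'\le C$ wherever $u'\ne0$. Hence
$|u'|\le Cr$, and $u''$ is bounded by \eqref{lin} again. So $u''+Ku'/r$ is a
fixed point of $T$ among the bounded continuous functions on $(0,R)$. Estimate
\eqref{contr} holds unchanged in this larger space, so $u$ is the solution
found above.

At the other end, if $F$ is continuous up to $\partial B_R$, we may take
$Y=C[0,R]$, and then $u\in C^2(\overline B_R)$.
\end{remark}

\section{Multiple eigenvalues and eigenfunctions in the radial case}\label{eig}

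In this section we find the values of $\mu$ for which $u_\mu(R)=0$. For $k>0$
let $\mu=k^2-2\delta$ and $u=u_\mu$. By Theorem \ref{cauchy} and Corollary
\ref{cor} i), the vector $(ku,-u')$ is a continuous, nowhere vanishing
function of $(k,r)\in(0,\infty)\times[0,R]$, equal to $(k,0)$ at $r=0$. We may
therefore write
\[
ku=\rho\cos\theta,\qquad -u'=\rho\sin\theta,\qquad \theta(0)=0,
\]
with $\rho>0$ and $\theta$ continuous in $(k,r)$. We also put $m=u''/\rho$ and
$\ell=u'/(r\rho)$, and add a subscript $k$ when needed. For each $k$ the
function $m$ is bounded, while
\begin{equation}\label{ell}
\ell(0)=m(0),\qquad \ell=-\frac{\sin\theta}r\quad\text{for }r>0.
\end{equation}
Differentiating the angle, and dividing \eqref{ode} by $\rho$ with the help of
(F1), we obtain on $[0,R)$
\begin{gather}
\theta'=\frac{k\big((u')^2-uu''\big)}{\rho^2}=k\sin^2\theta-m\cos\theta,
\label{ang}\\
\F\Big(m,\ell,-\sin\theta,\frac{\cos\theta}k,r\Big)
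+\Big(k-\frac{2\delta}k\Big)\cos\theta=0.\label{norm}
\end{gather}

We first check that the angle counts the zeros.

\begin{lemma}\label{count}
We have $\theta>-\pi/2$ on $(0,R]$. Moreover, $u(R)=0$ if and only if
$\theta(R)=(n+\frac12)\pi$ for an integer $n\ge0$, and then $u$ has exactly
$n$ zeros in $(0,R)$.
\end{lemma}

\begin{proof}
The zeros of $u$ in $[0,R]$ are the points where
$\theta\in\frac\pi2+\pi\mathbb Z$. By \eqref{ang}, $\theta'$ tends to $k>0$ at
such a point, so $\theta$ is strictly increasing near it. Thus each of these
levels is reached at most once, and only from below. As $\theta(0)=0$, the
lemma follows.
\end{proof}

\begin{prop}\label{mono}
The continuous function $k\mapsto\theta_k(R)$ is strictly increasing. It is
less than $\pi/2$ when $k^2<\delta$, and it tends to $+\infty$ with $k$.
\end{prop}

\begin{proof}
Put $\kappa=\min\{1,1/\Lambda\}$. Fix $0<j<k$ and let
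$\varphi=\theta_k-\theta_j$. We subtract the equations \eqref{norm} for $k$
and $j$ and apply Lemma \ref{incr}. This gives
\begin{equation}\label{diff}
a(m_j-m_k)+b(\ell_j-\ell_k)=q\cos\theta_k+O(|\varphi|)
\end{equation}
uniformly on $[0,R)$, where
\[
q=\Big(k-\frac{2\delta-d}{k}\Big)-\Big(j-\frac{2\delta-d}{j}\Big)\ge k-j .
\]
At $r=0$ both angles vanish, so \eqref{ell}, \eqref{ang} and \eqref{diff}
yield
\[
\varphi'(0)=m_j(0)-m_k(0)=\frac q{a+b}>0 .
\]
Hence $\varphi>0$ for small $r>0$. Suppose that $\varphi$ has a first zero
$r_0$ in $(0,R]$. On $[r_0/2,r_0)$ we have $\ell_j-\ell_k=O(|\varphi|)$ by
\eqref{ell}. Since $m_j$ is bounded, \eqref{ang} and \eqref{diff} give there
\begin{equation}\label{gap}
\begin{split}
\varphi'&=(k-j)\sin^2\theta_k+(m_j-m_k)\cos\theta_k+O(|\varphi|)\\
&=(k-j)\sin^2\theta_k+\frac qa\cos^2\theta_k+O(|\varphi|)
\ \ge\ \kappa(k-j)-C|\varphi| .
\end{split}
\end{equation}
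So $\varphi$ is positive and increasing just to the left of $r_0$, which
contradicts $\varphi(r_0)=0$. We conclude that $\theta_k(R)>\theta_j(R)$.

If $k^2<\delta$, then $\mu<-\delta$. By Corollary \ref{cor} ii) the function
$u$ has no zero in $(0,R]$, and so $\theta_k(R)<\pi/2$.

Finally, let $k\ge1$ and $r\in[R/2,R)$. Dividing \eqref{lin} by $\rho$ we find
\[
|am+k\cos\theta|\le\frac{2(N-1)\Lambda}R+\gamma+3\delta .
\]
Then \eqref{ang} gives $\theta'\ge\kappa k-C$, with $C$ independent of $k$.
Since $\theta(R/2)>-\pi/2$ by Lemma \ref{count}, we get
$\theta_k(R)\ge(\kappa k-C)R/2-\pi/2$, which tends to $+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{mono}, for each $n\ge0$ there is exactly one $k_n>0$ with
$\theta_{k_n}(R)=(n+\frac12)\pi$, and $k_n$ increases strictly to $+\infty$.
We set
\[
\mu_n^+=k_n^2-2\delta,\qquad u_n^+=u_{\mu_n^+}.
\]
By Lemma \ref{count} this is an eigenpair and $u_n^+$ has exactly $n$ zeros in
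$(0,R)$. They are simple by Corollary \ref{cor} i).

Conversely, let $(\mu,u)$ be a radial eigenpair. The uniqueness in Theorem
\ref{cauchy} shows that $u(0)\ne0$. If $u(0)>0$, it also shows, together with
(F1), that $u=u(0)u_\mu$. Then $u_\mu(R)=0$, so $\mu\ge-\delta$ by Corollary
\ref{cor} ii), and we can write $\mu=k^2-2\delta$ with $k>0$. By Lemma
\ref{count}, $k=k_n$ for some $n$. Hence $(\mu,u)=(\mu_n^+,u(0)u_n^+)$.

The operator $\tilde F(M,p,z,x)=-F(-M,-p,-z,x)$ also satisfies (F1), (F2) and
(F4), and $(\mu,u)$ is an eigenpair of $F$ if and only if $(\mu,-u)$ is one of
$\tilde F$. Applying the above to $\tilde F$ we obtain the pairs
$(\mu_n^-,u_n^-)$, and we see that they account for all radial eigenpairs with
$u(0)<0$.
\end{proof}

\section{Eigenvalues and eigenfunctions in the unidimensional case}\label{one}

We close with the companion result \cite[Theorem 4.1]{EFQ}, for an interval
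which we take to be $(0,R)$.

\begin{teo}\label{oned}
Let $F:\R^3\times[0,R]\to\R$ be continuous and satisfy (F1) and (F2) with
$N=1$. Then the conclusions of Theorem \ref{main} hold for the eigenpairs of
\[
F(u'',u',u,r)+\mu u=0\quad\text{in }(0,R),\qquad u(0)=u(R)=0,
\]
with the normalization $(u_n^\pm)'(0)=\pm1$.
\end{teo}

\begin{proof}
Now $\F=F$ does not depend on $\ell$, and $b=K=0$. We replace \eqref{inv} by
$u(0)=0$, $u'(r)=\xi+\int_0^rg$. The differences $w$ are the same as before,
so Theorem \ref{cauchy} holds for the data $u(0)=0$, $u'(0)=\xi$. Every
eigenfunction is one of these solutions, since \eqref{lin} and Gronwall's
inequality bound $u'$ and $u''$, and \eqref{contr} applies as in Remark
\ref{rem}. Let $u_\mu$ correspond to $\xi=1$. Corollary \ref{cor} holds with
the same proof.

The angle now starts at $\theta(0)=-\pi/2$, and $\theta'(0)=k$ by \eqref{ang}.
This gives $\theta>-\pi/2$ on $(0,R]$ in Lemma \ref{count}, and
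$\varphi'(0)=k-j>0$ in Proposition \ref{mono}. The rest of Section \ref{eig}
is unchanged, with $u'(0)$ in place of $u(0)$.
\end{proof}

The radial problem in an annulus $R_0<|x|<R_1$ is a particular case. Indeed,
$\F(m,p/r,p,z,r)$ satisfies the hypotheses of Theorem \ref{oned} on
$[R_0,R_1]$, with $\gamma+(N-1)\Lambda/R_0$ in place of $\gamma$.

\end{document}
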